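\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P^1}
\newcommand{\EE}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Landing and divergence of spinning rays\\ without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
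\maketitle
\tableofcontents

\section{Introduction}

Spinning deforms a rational map by dragging one critical point around a closed curve on the quotient torus of an attracting basin. Pilgrim and Tan \cite{PT} proved that, for a generic hyperbolic map, the resulting ray in moduli space either lands or tends to infinity. We replace hyperbolicity by a condition at three fixed points, which leaves the rest of the dynamics arbitrary. We also decide which alternative occurs, and find the exact order of convergence when the ray lands. The proofs use Dirichlet energy to keep the ray bounded, and a residue computation to show that its length is finite.

\subsection{Definition of spinning}

\noindent{\bf Notation.} Let $f$ be a rational map of degree $d\ge2$, and let $P$ be the closure of the forward orbits of its critical values. Let $a$ be a fixed point with multiplier $\lambda$, $0<|\lambda|<1$, and let $\phi$ be a linearizing map, defined on the whole basin of $a$. The critical points with $\phi\ne0$ project to points of the torus $T=\C^*/\lambda^{\Z}$, called {\em punctures}. Let $c$ be one of these critical points, and suppose that its grand orbit contains no other critical point.

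\head{Input data.} Let $\gamma\subset T$ be a simple closed curve through the puncture of $c$, whose preimage in $\C^*$ is a single spiral oriented from $0$ to $\infty$. Let $A$ be an annulus with core curve $\gamma$ and real-analytic boundary, whose closure contains no other puncture. Write $w=x+iy$. There are numbers $0<2l<L$ and a univalent map $\chi$ on $\Sigma=\{|y|<L\}$ such that
\[ \chi(w-1)=\lambda\chi(w),\qquad \chi(0)=\phi(c),\]
and such that $\chi(\{|y|<2l\})$ covers $A$. We take $L$ so close to $2l$ that $\chi(\Sigma)$ covers an annulus which is not dense and contains no other puncture.

Put $\omega=\chi^{-1}\circ\phi$. This is a branched covering onto $\Sigma$ with $\omega\circ f=\omega-1$. Its critical points are the points of $f^{-n}(c)$, $n\ge0$, where it takes the value $n$.

\head{The spinning ray.} Set
\[ \kappa(y)=\max\bigl(0,\min(1,2-|y|/l)\bigr),\qquad s_t(w)=w+t\kappa(y).\]
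Let $H_t$ be a quasiconformal homeomorphism of $\IP$ whose dilatation equals that of $s_t\circ\omega$ on $\omega^{-1}(\Sigma)$ and vanishes elsewhere. This dilatation is supported on
\[ \SSS=\omega^{-1}(\{l\le|y|\le 2l\}).\]
The map $f_t=H_t\circ f\circ H_t^{-1}$ is rational. The {\em spinning ray} is the path $\sigma(t)=[f_t]$, $t\ge0$, in $\Rat_d/\Aut(\IP)$.

\head{Visibility and endpoints.} Let $h$ be the branch of $\omega^{-1}$ which tends to $a$ as $x\to-\infty$. It is defined on $\Sigma-[0,\infty)$, extends continuously to $0$, and satisfies $f(h(w))=h(w-1)$. Let $r\ge0$ be the least integer with $f^r(c)=h(-r)$. We call $c$ {\em visible} if $r=0$. If $r>0$, then $h$ meets no critical point of $\omega$ and extends to all of $\Sigma$. A critical point $b\neq c$ is {\em visible} if some path in the basin joins it to $a$ and avoids $\omega^{-1}(\{|y|\le2l\})$. These notions agree with those of \cite{PT}.

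As $x\to+\infty$, the map $h$ tends to a fixed point $u^\pm$ on each of the strips $\Sigma^\pm=\{0<\pm y<L\}$ (Lemma \ref{ends}). If $c$ is not visible, then $u^+=u^-$.

\subsection{An example}

The cubic $f_*(z)=z/2-z^3/3$ is the basic example of \cite{PT}. Take $a=0$ and $c=-b=1/\sqrt2$, and let $\gamma$ be the image of the ray through $\phi(c)$. Both critical points are visible, and $\{u^+,u^-\}=\{\pm i\sqrt{3/2}\}$. For large $R$ and bounded $s$, this configuration persists for the quintic
\[ f(z)=f_*(z)(1-z/R)^2+(R+s/R)(z/R)^4 .\]
One of the two new critical points lies near $3R/5$ and escapes. The other lies near $R$. In the coordinate $\zeta=R(z-R)$, the map $f$ tends to $-\zeta^2/3+4\zeta+s$ as $R\to\infty$. By \cite{DH}, we can therefore choose $s$ so that $f$ has a restriction near $R$ which is hybrid equivalent to any prescribed quadratic polynomial with connected Julia set.

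Thus $f$ may have a Siegel disk or a Cremer point, or be infinitely renormalizable. In each case the results below show that the ray lands, and that the distance to the limit is comparable to $t^{-2}$.

\subsection{Main results}

\noindent{\bf Standing assumptions.}
\begin{itemize}
\item[\bf H1.] The data $(a,c,\gamma)$ are as in \S1.1, and there is a visible critical point $b\ne c$.
\item[\bf H2.] The points $u^\pm$ do not lie in $P$, and no critical orbit lands on $a$.
\end{itemize}
H1 restates the standing assumptions of \cite{PT}. Theorem 1.1 of that paper also requires $f$ to be hyperbolic, with simple critical points whose orbits are infinite and unrelated. These requirements imply H2.

\begin{thm}[Landing criterion]\label{main}
Let $f$ be any rational map satisfying H1 and H2.
\begin{enumerate}
\item If $c$ is not visible, the spinning ray has a limit in $\Rat_d/\Aut(\IP)$.
\item If $c$ is visible and $u^+\ne u^-$, it has a limit in $\Rat_d/\Aut(\IP)$.
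\item If $c$ is visible and $u^+=u^-$, it converges to infinity.
\end{enumerate}
In cases 1 and 2 the limit is determined by $f$ and the homotopy class of $\gamma$, as a loop based at the puncture of $c$ and avoiding the other punctures.
\end{thm}

\begin{thm}[Rate of landing]\label{rate}
In cases 1 and 2, normalize $H_t$ as in \S2. Then $f_t$ converges to a map $g\in\Rat_d$, and $H_t(c)$ converges to a critical point $c_\infty$ of $g$. Measure distances in any Riemannian metric on $\Rat_d$.
\begin{enumerate}
\item In case 1, $g^r(c_\infty)$ is a repelling fixed point. If $\rho$ is its multiplier, then $\dist(f_t,g)\asymp|\rho|^{-t}$.
\item In case 2, the points $H_t(u^\pm)$ have multipliers $1\mp2\pi i/t+o(1/t)$. They merge into a fixed point of multiplicity two whose basin contains $c_\infty$, and $\dist(f_t,g)\asymp t^{-2}$.
\end{enumerate}
\end{thm}

The third case needs less than H2.

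\begin{thm}[Divergence]\label{div}
Suppose that H1 holds, that $c$ is visible, and that $u^+=u^-$ is repelling. Then the spinning ray converges to infinity.
\end{thm}

\begin{cor}[Polynomials]\label{poly}
If $f$ is a polynomial satisfying H1 and H2, then the spinning ray lands. The Julia set need not be connected.
\end{cor}

For hyperbolic maps, Theorem \ref{div} and the description of $c_\infty$ are due to Pilgrim and Tan \cite[Cor.~1.5, Thms.~1.6, 1.7]{PT}. Cui and Tan \cite[Thm.~1.7]{CT} proved that the deformations of a geometrically finite map supported on a non-separating multi-annulus are bounded in moduli space. For the generic hyperbolic maps of \cite{PT}, landing in cases 1 and 2 should be credited to the combination of these two papers. Cui has announced convergence criteria for twist deformations of geometrically finite maps (\cite{C}; see also \cite[\S1.3]{PT}), and Cui and Peng \cite{CP} compute such limits in degree two. Gao and Zeng \cite{GZ} extend the distortion theory of \cite{CT} to land parameter rays at non-recurrent polynomials.

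Here the critical points may be recurrent, and the rates appear to be new even for hyperbolic maps. We make no claim about landing when $u^\pm\in P$.

\subsection{Outline of paper}

Step 1. In \S3 we construct functions of finite Dirichlet energy whose gradient vanishes on $\SSS$. The maps $H_t$ preserve their energy, and this bounds the ray. The step plays the part of the boundedness theorem of \cite{CT}. It shares with \cite{CT,GZ} the use of logarithmic area to control a system of pulled-back disks.

Step 2. In \S4 we describe subsequential limits, following \cite{PT} in the use of invariant strips and of the holomorphic index.

Step 3. In \S5 we bound the speed of the ray, using the series $\sum f^n_*q$ for a quadratic differential $q$. Such series are familiar from the work of Levin \cite{L} and Makienko \cite{Ma}. The coordinate used near the parabolic point is the standard one of parabolic implosion \cite{S}.

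Step 4. We prove Theorem \ref{div} in \S6 and assemble the results in \S7.

The appendix measures the effect of spinning at a repelling endpoint. It depends only on \S2, and is used in Steps 2 and 4.

\section{Dynamics along the ray}

Write $a_t,c_t,u_t^\pm$ for the images of $a,c,u^\pm$ under $H_t$, and put $v_k=f_t^k(c_t)$. By \cite[Lemma 2.1]{PT}, $a_t$ has multiplier $\lambda$, and it has a linearizing map $\phi_t$ such that
\[ \phi_t\circ H_t=\phi\ \text{ off }\omega^{-1}(\Sigma),\qquad \omega_t\circ H_t=s_t\circ\omega,\quad\text{where }\omega_t=\chi^{-1}\circ\phi_t.\]
So $h_t=H_t\circ h\circ s_t^{-1}$ is a univalent branch of $\omega_t^{-1}$. It is defined on $\Sigma-[t,\infty)$ if $c$ is visible, and on $\Sigma$ otherwise. We have
\[ f_t(h_t(w))=h_t(w-1),\qquad v_k=h_t(t-k)\quad(k\ge r).\]
Suppose $f_{t_n}\to g$ in $\Rat_d$. The maps $h_{t_n}$ omit the repelling cycles which converge to a given repelling cycle of $g$. Hence any sequence of translates $h_{t_n}(x_n+\cdot)$ is normal. Each limit is either univalent, or constant with value in $\Fix(g)$.

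\begin{lemma}[{\cite[Lemma 8.1]{PT}}]\label{ends}
Let $g$ be rational, and let $j$ be univalent on a horizontal strip, with $g(j(w))=j(w-1)$. As $x\to-\infty$, $j$ tends to a fixed point which is attracting or has multiplier $1$. As $x\to+\infty$, it tends to a fixed point which is repelling or has multiplier $1$. The convergence is locally uniform in $y$.
\end{lemma}

We call these the {\em forward} and {\em backward endpoints} of $j$. A fixed point of multiplier $1$ lies in $P$, so under H2 the points $u^\pm$ and $u_t^\pm$ are repelling. The next observation is also used in \cite{PT}.

\begin{lemma}[No collapse]\label{collapse}
Suppose $f_{t_n}\to g$ in $\Rat_d$, and let $e$ be a critical point in the basin of $a$. Then $H_{t_n}(e)$ and $H_{t_n}(f(e))$ do not converge to the same point.
\end{lemma}
\begin{proof}
The common limit would be a superattracting fixed point of $g$. For large $n$, the point $H_{t_n}(e)$ would then be attracted to a fixed point whose multiplier tends to $0$. But it is attracted to $a_{t_n}$, which has multiplier $\lambda$.
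\end{proof}

\noindent{\bf Energy.} Write $\EE(F)=\iint|\nabla F|^2$. If $F\in W^{1,2}$ has oscillation at least $\Delta$ on almost every circle $|z-z_0|=s$ with $s_1<s<s_2$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{LA}
\iint_{s_1<|z-z_0|<s_2}|\nabla F|^2\ \ge\ \frac{\Delta^2}{2\pi}\log\frac{s_2}{s_1}.
\end{equation}

\head{Normalization.} The nonzero critical values of $\phi_t$ are bounded away from $0$ for $t\ge0$, since only $\phi_t(c_t)=\chi(t)$ and its multiples move. So the inverse branch $\psi_t$ of $\phi_t$ at $a_t$ is univalent on a fixed disk $D$ centered at $0$. By continuity in $t$, we have $H_t\circ\psi_0=\psi_t$ on $D-\chi(\Sigma)$.

Choose a small disk $U\subset\psi_0(D)$, disjoint from $f(U)$, such that $\phi(U)$ avoids the closure of $\chi(\Sigma)$. Except in \S6, we normalize $H_t$ to fix three points $z_1,z_2,z_3\in U$. The univalent maps $H_t|U$ then form a normal family whose limits are univalent.

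\section{Construction of flat functions}

In \S\S3--5 we assume H1 and H2, and that we are in case 1 or case 2 of Theorem \ref{main}.

\head{Pieces.} Fix $L'\in(2l,L)$. Let $I=\{|y|\le L'\}$ in case 1, and let $I=\{l/2\le|y|\le L'\}$ in case 2. Put
\[ K_0=h(I)\cup\{a,u^+,u^-\}.\]
In case 1 this is a closed disk. In case 2 it consists of two closed disks which meet only at $a$, because $u^+\ne u^-$. So $K_0$ is a full continuum.

The map $f$ sends $K_0$ homeomorphically onto itself and has no critical point on it. Hence $K_0$ is a component of $f^{-1}(K_0)$. A {\em piece} is a component $K$ of some $f^{-n}(K_0)$, and the least such $n$ is its {\em level}. Distinct pieces are disjoint, there are finitely many of each level, and together they cover $\SSS$.

The finitely many points of $K$ outside $\omega^{-1}(I)$ are its {\em tips}. They are preimages of $a$ and $u^\pm$. If a neighborhood of the tips is removed from $K\cap\SSS$, what remains is a compact subset of the interior of $K$.

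By H2, the set $P$ meets the pieces only in $a$ and in the orbit of $f(c)$. So only finitely many pieces meet $P$, and a piece contains at most one critical value. By induction on the level, every piece is full.

\begin{prop}[Uniform separation]\label{sep}
Let $X,X'$ be disjoint compact sets such that no piece meets both. Then the spherical distance between $H_t(X)$ and $H_t(X')$ is bounded below for $t\ge0$.
\end{prop}

\noindent{\bf Koebe estimates.} Use a coordinate in which $\infty$ is interior to $K_0$. Call a piece {\em regular} if it is disjoint from $P$. Call a regular piece a {\em model} if its image meets $P$. There are finitely many models. For each model $K$, choose Jordan domains $K\subset V_K\Subset V_K^+$ with $V_K^+$ disjoint from $P\cup K_0$.

Every regular piece $K$ is mapped onto a model by a unique iterate $f^{m(K)}$. Pulling back univalently defines $K\subset V_K\Subset V_K^+$. Since $f^{m(K)}(V_K^+)$ avoids $K_0$,
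\begin{equation}\label{avoid}
V_K^+\text{ is disjoint from every piece of level at most }m(K).
\end{equation}
In particular these domains lie in a bounded subset of $\C$. The models have positive area, so Koebe's theorem gives $(\diam V_K)^2\le C\,{\rm area}(K)$. Therefore
\begin{equation}\label{sum}
\sum_K(\diam V_K)^2<\infty.
\end{equation}
If $p\in\C-V_K^+$, then $\log(z-p)$ is univalent on $V_K^+$, and Koebe's theorems give
\begin{equation}\label{log}
\osc_{V_K}\log|z-p|\le C,\qquad
\bigl(\osc_{V_K}\log|z-p|\bigr)^2\le C\iint_K\frac{dA}{|z-p|^2}.
\end{equation}
The constants are independent of $K$ and $p$.

\head{Flattening.} A real Lipschitz function is {\em $n$-flat} if its gradient vanishes almost everywhere on $K\cap\SSS$, for every piece $K$ of level at most $n$. A {\em cutoff for $K$ in} an open set $N\supset K$ is a Lipschitz function $\beta:\IP\to[0,1]$, compactly supported in $N$ and equal to $1$ on $K\cap\SSS$.

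\begin{lemma}[Flattening]\label{flat}
Let $F_0$ be Lipschitz, and let $\JJ$ be a set of pieces. Suppose $\nabla F_0=0$ almost everywhere on $K\cap\SSS$ for each $K\notin\JJ$. For each $K\in\JJ$, let $\beta_K$ be an $n$-flat cutoff for $K$ in $N_K$. On $N_K$ put
\[ G_K=\inf_{N_K}F_0+\beta_K\osc_{N_K}F_0.\]
Let $F$ be the pointwise maximum of $F_0$ and of those $G_K$ for which $K$ has level at most $n$. Then $F$ is $n$-flat, $F_0\le F\le\sup F_0$, and
\[ \EE(F)\le\EE(F_0)+\sum_{K\in\JJ}(\osc_{N_K}F_0)^2\,\EE(\beta_K).\]
\end{lemma}
\begin{proof}
We have $G_K\le F_0$ near $\partial N_K$, so $F$ is Lipschitz. Almost everywhere, $\nabla F$ is the gradient of one of the functions attaining the maximum. This gives the energy bound.

Let $K$ have level at most $n$. If $K\notin\JJ$, all the competing functions have zero gradient almost everywhere on $K\cap\SSS$. If $K\in\JJ$, then $G_K\ge F_0$ on $K\cap\SSS$. The maximum is then attained by one of the functions $G_{K'}$, and these have zero gradient almost everywhere on that set.
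\end{proof}

\begin{lemma}[Flat cutoffs]\label{cut}
For each piece $K$ and each open set $N\supset K$, there are $n$-flat cutoffs for $K$ in $N$ whose energy is bounded independently of $n$. For regular $K$ and $N=V_K$, the bound is also independent of $K$.
\end{lemma}
\begin{proof}
We first construct a cutoff which need not be flat. For large $k$, set
\[ \ell(z)=\max_{p\text{ a tip of }K}\ \max\Bigl(0,\min\Bigl(1,\ \tfrac1k\log\tfrac1{|z-p|}-1\Bigr)\Bigr).\]
This function equals $1$ within distance $e^{-2k}$ of the tips, and vanishes beyond distance $e^{-k}$. Choose a smooth function $\beta'$ with values in $[0,1]$, supported in the interior of $K$ and equal to $1$ on $K\cap\SSS\cap\{\ell<1\}$. Put $\beta=\max(\ell,\beta')$.

Let $\JJ$ be the set of pieces $K'\neq K$ which meet the support of $\ell$. Their levels tend to infinity with $k$. So for large $k$ they are regular, with $m(K')\geq1$, and $V_{K'}^+\cap K=\emptyset$ by \eqref{avoid}. Thus $\beta=\ell$ on $V_{K'}$. By \eqref{log}, $V_{K'}$ lies within $Ce^{-k}$ of a tip $p$, so $V_{K'}\Subset N$. Moreover, $\ell$ is constant on $V_{K'}$ unless $V_{K'}$ lies in the annulus
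\[ C^{-1}e^{-2k}<|z-p|<Ce^{-k}.\]
The integral of $|z-p|^{-2}$ over this annulus is $O(k)$, and the pieces are disjoint. The second inequality in \eqref{log} now gives
\[ \sum_{K'\in\JJ}(\osc_{V_{K'}}\beta)^2=O(1/k).\]
Fix $k$ so large that this sum is at most $1/2$. The pair $(\beta,\JJ)$ satisfies the hypothesis of Lemma \ref{flat}, since $\beta=1$ on $K\cap\SSS$ and $\beta=0$ on the other pieces outside $\JJ$.

Carry out this construction for each model $K$, with $N=V_K$. The resulting cutoffs are $0$-flat. Let $e_0$ be the largest of their energies. Suppose inductively that each model has an $n$-flat cutoff in $V_K$ of energy at most $2e_0$. Pulling back by $f^{m(K')}$ gives each regular piece $K'$ a cutoff in $V_{K'}$ with the same energy bound. This cutoff is $n$-flat, and it is $(n+1)$-flat when $m(K')\ge1$. Lemma \ref{flat}, applied to $F_0=\beta$, then gives each model an $(n+1)$-flat cutoff in $V_K$ of energy at most $e_0+\frac12\cdot2e_0=2e_0$.

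This proves the second assertion. One more application of Lemma \ref{flat}, to the function $\beta$ constructed for a general pair $(K,N)$, proves the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
The pieces are disjoint full continua, and their diameters tend to zero by \eqref{sum}. By Moore's theorem \cite{Mo}, collapsing each of them to a point defines a map $\pi$ from $\IP$ onto a topological sphere. No piece meets $U$, so $\pi(U)$ is open.

Any two distinct points of the quotient are interior to disjoint closed disks whose interiors both meet $\pi(U)$. By compactness, we may assume that $X$ and $X'$ are the preimages of two such disks. They are then continua, each containing an open subset of $U$, and each piece which meets one of them is contained in it. By the normalization, $H_t(X)$ and $H_t(X')$ have diameters bounded below.

Choose a Lipschitz function $F_0:\IP\to[0,1]$ which equals $1$ near $X$ and $0$ on the $2\epsilon$-neighborhood of $X'$, for some $\epsilon>0$. Let $\JJ$ be the set of pieces disjoint from $X'$. If $K\in\JJ$ is regular and $\diam V_K<\epsilon$, put $N_K=V_K$. For each of the finitely many other $K\in\JJ$, choose a neighborhood $N_K$ whose closure avoids $X'$.

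Lemmas \ref{flat} and \ref{cut}, together with \eqref{sum}, give $n$-flat functions of bounded energy. They equal $1$ on a fixed neighborhood of $X$ and $0$ on a fixed neighborhood of $X'$. A weak limit $F\in W^{1,2}$ takes the same values there, and has $\nabla F=0$ almost everywhere on $\SSS$.

Since $H_t$ is quasiconformal, $F\circ H_t^{-1}\in W^{1,2}$. Since its dilatation vanishes off $\SSS$, we have $\EE(F\circ H_t^{-1})=\EE(F)$. Let $\delta$ be the distance between $H_t(X)$ and $H_t(X')$. Consider circles about a point of $H_t(X)$ realizing this distance. Those with radius between $\delta$ and a fixed positive constant meet both continua. So \eqref{LA} bounds $\delta$ from below.
\end{proof}

\begin{cor}[The ray is bounded]\label{bdd}
The family $\{f_t\}_{t\ge0}$ is relatively compact in $\Rat_d$.
\end{cor}
\begin{proof}
Take $(z_1,z_2,z_3)=(0,1,\infty)$. The three finite sets $f^{-1}(z_i)$ meet no piece. So the zeros, $1$-points and poles of $f_t$ stay uniformly apart. Along a subsequence, the zeros and poles converge without cancellation, and a $1$-point determines a finite nonzero limit for the remaining constant factor.
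\end{proof}

\section{Limits of spinning, I}

Fix $2d+1$ points of $U-\{z_1,z_2,z_3\}$, and let $Y$ consist of these points and their images under $f$. Let $\PP$ be the union of $P$ with the forward orbits of $Y\cup\{z_1,z_2,z_3\}$. It is closed and forward invariant.

Let $t=t_n\to\infty$. After passing to a subsequence, we may assume that $f_t\to g$, and that $\psi_t$, $h_t$, $c_t$, the fixed points of $f_t$ and the compact sets $H_t(K_0)$ all converge. Denote the limits by $\psi_\infty,h_\infty,c_\infty,a_\infty,K_\infty$, and so on.

The map $\psi_\infty$ is univalent, because $\psi_t\circ\phi=H_t$ on $U$. Far to the left we have $h_\infty=\psi_\infty\circ\chi$, so $h_\infty$ is univalent on $\Sigma$. Let $u_\infty$ be its backward endpoint. Then $u_\infty\in K_\infty$ and $u_\infty\ne a_\infty$.

\begin{lemma}[Isolation]\label{iso}
The only fixed points of $f_t$ which can converge to a point of $K_\infty$ are $a_t$ and $u_t^\pm$. Moreover, there is a neighborhood of $u_\infty$ which, for large $n$, meets $H_t(\PP)$ only in points $v_k$ with $k\ge\max(r,1)$.
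\end{lemma}
\begin{proof}
The other fixed points of $f$ lie outside $K_0$, so the first assertion follows from Proposition \ref{sep}.

For the second, remove from $\PP$ the points $f^k(c)$ with $k\geq\max(r,1)$. The remaining points near $a$ are sent by $H_t$ into $\psi_t(\frac12D)$. This set stays away from $u_\infty$, since $a_\infty$ is the only fixed point of $g$ in $\psi_\infty(D)$. The other remaining points form a compact set disjoint from $K_0$, and Proposition \ref{sep} applies again.
\end{proof}

In case 1, Lemma \ref{iso} shows that $u_\infty$ is the limit of $u_t^+=u_t^-$ and of no other fixed point. It is therefore a simple fixed point, and by Lemma \ref{ends} it is repelling.

\begin{lemma}[The parabolic point]\label{para}
In case 2, $u_\infty$ has multiplicity two and is the limit of both $u_t^+$ and $u_t^-$. Their multipliers satisfy $\rho_t^\pm=1\mp2\pi i/t+o(1/t)$. The maps $h_t(t+\cdot)$ have only univalent limits on $\Sigma-[0,\infty)$, and $c_\infty$ lies in the parabolic basin of $u_\infty$.
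\end{lemma}
\begin{proof}
By Corollary \ref{tau}, $\rho_t^\pm=e^{2\pi i/\tau_t^\pm}$ with $\Imag\tau_t^\pm>0$ and $|\tau_t^\pm|\to\infty$. So $u_t^+$ converges to a multiple fixed point. By Lemma \ref{iso}, this point is also the limit of $u_t^-$ and has multiplicity two. It is the only fixed point on $K_\infty$ other than $a_\infty$, so it equals $u_\infty$.

The sum of the indices $1/(1-\rho^\pm_t)$ is the integral of $dz/(2\pi i(z-f_t(z)))$ around a fixed circle, so it is bounded. Since
\[ \frac1{1-\rho^\pm_t}=\frac{i\tau_t^\pm}{2\pi}+O(1),\]
both $\Imag\tau_t^+$ and $\Imag\tau_t^-$ are bounded. Corollary \ref{tau} now gives $\tau_t^\pm=\mp t+o(t)$, which is the formula for the multipliers.

Suppose a limit of $h_t(t+\cdot)$ is a constant $p$. The arc $h_t([t-\frac12,t])$ has one end tending to $p$, and its image under $f_t$ shrinks to $p$. Since $g^{-1}(p)$ is finite, the arc itself shrinks to $p$. Then $c_t$ and $v_1$ both tend to $p$, contrary to Lemma \ref{collapse}.

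So each limit is univalent. Its image is a forward invariant domain in the Fatou set of $g$, and contains $g(c_\infty)$. Hence the orbit of $c_\infty$ converges to the forward endpoint of its restriction to $\Sigma^+$, which is a fixed point on $K_\infty$. If this point were $a_\infty$, then for some fixed $k$ we would have $v_k\in\psi_t(D)$ for large $n$. This is impossible, since $\phi_t(v_k)=\chi(t-k)\to\infty$.
\end{proof}

In both cases $g'(u_\infty)\ne0$, so $f_t$ has an inverse branch on a fixed neighborhood of $u_\infty$. For a large fixed $N$ and large $n$, this branch sends $h_t(N)$ to $h_t(N+1)$. By uniqueness of path lifting, it sends $h_t(x)$ to $h_t(x+1)$ for $x\ge N$, as long as $h_t(x+1)$ is defined and $h_t([N,x])$ stays in the neighborhood. We use this below to follow $h_t$ backward.

\section{Limits of spinning, II}

Fix $z_0\in Y$ and put $\zeta(t)=H_t(z_0)$. The aim of this section is the following estimate.

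\begin{prop}[Speed of the ray]\label{speed}
In case 1, $\zeta'(t)=O(|\rho_t|^{-t})$, where $\rho_t$ is the multiplier of $u_t^\pm$. In case 2, $\zeta'(t)=O(t^{-3})$.
\end{prop}

It suffices to prove each bound along a subsequence of an arbitrary sequence $t=t_n\to\infty$. We may thus keep the setting of \S4. Near $u_\infty$ we use holomorphic charts which may depend on $n$, and which converge to a chart centered at $u_\infty$. Given a large integer $N$, let $\mathcal K$ be the set of integers $k$ with
\[ r\le k\le t-N\ \text{ in case 1},\qquad N\le k\le t-N\ \text{ in case 2}.\]

\begin{lemma}[Residue estimate]\label{res}
Let $\epsilon>0$ be small, and suppose that $|v_k|<\epsilon$ for all $k\in\mathcal K$ and all large $n$. Suppose also that $J=\sum_{k\in\mathcal K}\omega_t'(v_k)$ tends to infinity. Then $\zeta'(t)=O(1/|J|)$ along a subsequence.
\end{lemma}
\begin{proof}
{\em The variation formula.} The dilatation of $H_{t+s}\circ H_t^{-1}$ is $s\nu+O(s^2)$, where $\nu$ is the pullback under $\omega_t$ of $\kappa_{\bar w}\,d\bar w/dw$. Take $(z_1,z_2,z_3)=(0,1,\infty)$. The Ahlfors--Bers formula \cite{AB} reads
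\[ \zeta'(t)=\iint\nu q,\qquad q=-\frac1\pi\,\frac{\zeta(\zeta-1)\,dz^2}{z(z-1)(z-\zeta)}.\]
By Proposition \ref{sep}, $\zeta$ stays away from $0,1,\infty$, so $\|q\|=\iint|q|$ is bounded. The poles of $q$ lie outside $\omega_t^{-1}(\Sigma)$.

Push $q$ forward from $\omega_t^{-1}(\Sigma)$ to the cylinder $\Sigma/\Z$. The result $\theta(w)\,dw^2$ is integrable, and it is holomorphic except for at most a simple pole at $t$. Since $\kappa$ has compact support in the cylinder and $\kappa(0)=1$, Stokes' formula gives
\begin{equation}\label{stokes}
\zeta'(t)=\iint_{\Sigma/\Z}\kappa_{\bar w}\,\theta\,dA=-\pi\Res_{w=t}\theta.
\end{equation}

{\em Choice of a contour.} By Lemma \ref{iso}, the points of $H_t(\PP)$ in $\{|z|<4\epsilon\}$ are among the $v_k$ with $k\geq\max(r,1)$. Consider those with $k\notin\mathcal K$. They have the form $h_t(x)$ with $x$ bounded or, in case 2, $h_t(t-k)$ with $1\le k<N$. So their number is bounded. By univalence of the limits in \S4, $\omega_t'$ is bounded at these points. Pass to a subsequence along which they converge. We can then choose a round disk $V$ centered at $0$, of radius between $2\epsilon$ and $3\epsilon$, such that a fixed neighborhood of $\partial V$ avoids $H_t(\PP)$.

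{\em A bound on the contour.} Put
\[ Q=\sum_{m\ge0}(f_t^m)_*q,\qquad M=\sum_{m\ge0}(f_t^m)_*|q|.\]
Let $j$ be an inverse branch of $f_t^m$ on a disk disjoint from $H_t(\PP)$. Its image avoids the poles of $q$, so $j^*q=(dG)^2$, where $G$ is $j$ followed by a branch of the elliptic integral $\int\sqrt q$. This integral has a single-valued inverse, so $G$ is univalent. By Koebe's theorem, $|j^*q|$ varies by at most a universal factor on the concentric disk of half the radius. Summing over all branches, the same Harnack inequality holds for $M$.

The circle $\partial V$ meets the arc $h_\infty(\R)$, at $h_\infty(x)$ say. Let $B$ be a small disk about $x$. The iterated preimages of $h_t(B)$ are pairwise disjoint, so the integral of $M$ over $h_t(B)$ is at most $\|q\|$. The sets $h_t(B)$ contain a fixed disk about $h_\infty(x)$. The Harnack inequality now shows that $|Q|\le M\le C$ on $\partial V$, with $C$ independent of $n$. It also shows that $Q$ is holomorphic on $\overline V$ away from the points $v_k$.

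{\em The residues.} Let $k\geq1$, and let $B$ now be a small disk about $t$. Let $B_k$ be the component of $\omega_t^{-1}(B-k)$ containing $v_k$; the map $\omega_t$ is univalent on it. The components of $\omega_t^{-1}(B+\Z)$ in the backward orbit of $B_k$ contribute exactly $Q|B_k$ to $\theta$. Every other component contains no iterated preimage of $c_t$, and so is unbranched. The total contribution of these other components is holomorphic on $B$.

Thus, in the coordinate $\omega_t$, the differential $Q$ has the same polar part at $v_k$ as $\theta$ has at $t$. Write $Q=Q(z)\,dz^2$ in the chart. By \eqref{stokes}, the residue of $Q(z)$ at $v_k$ is $-\zeta'(t)\,\omega_t'(v_k)/\pi$. Therefore
\[ \frac1{2\pi i}\int_{\partial V}Q(z)\,dz=-\frac{\zeta'(t)}\pi\bigl(J+O(1)\bigr),\]
and the left side is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
{\bf Case 1.} Use as charts the linearizing coordinates of $f_t$ at $u_t^\pm$. They converge because $u_\infty$ is repelling. In these charts $h_t(x+1)=h_t(x)/\rho_t$ for $x\ge N$. The limit $h_\infty$ is univalent and omits $u_\infty$, so
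\begin{equation}\label{geom}
|h_t(x)|\asymp|h_t'(x)|\asymp|\rho_t|^{-x}\qquad(x\ge N).
\end{equation}
Increasing $N$ if necessary, we have $|v_k|<\epsilon$ for $k\in\mathcal K$. Since $\omega_t'(v_k)=1/h_t'(t-k)$,
\[ J=\frac1{h_t'(t-r)}\sum_{0\le m\le t-N-r}\rho_t^{-m}.\]
Hence $|J|\asymp|\rho_t|^t$, and Lemma \ref{res} applies.

{\bf Case 2.} Use a fixed chart in which $g(z)=z+z^2+O(z^3)$. We choose first $\epsilon$ small, then $N>1/\epsilon$ large, and then $n$ large. The constants below are independent of these choices. Write
\[ \eta(z)=f_t(z)-z=(z-u_t^+)(z-u_t^-)\Theta(z),\qquad \delta=u_t^+-u_t^-.\]
Then $\Theta=1+O(\epsilon)$ on $\{|z|<\epsilon\}$. Since $\rho_t^+-1=\delta\,\Theta(u_t^+)$ and $\Theta(u_t^+)\to1$, Lemma \ref{para} gives
\begin{equation}\label{delta}
t\delta\to-2\pi i.
\end{equation}
Put $W(z)=(z-u_t^+)/(z-u_t^-)$. Then
\begin{equation}\label{W}
z-u_t^-=\frac\delta{1-W},\qquad z-u_t^+=\frac{\delta W}{1-W},
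\end{equation}
and for $|z|<\epsilon$,
\begin{equation}\label{step}
\frac{W(f_t(z))}{W(z)}=\frac{1+(z-u_t^-)\Theta}{1+(z-u_t^+)\Theta}=\exp\bigl(\delta(1+O(\epsilon))\bigr).
\end{equation}

We first follow the critical orbit forward. By Lemma \ref{para}, $g^k(c_\infty)\sim-1/k$ as $k\to\infty$. Hence $W(v_N)=\exp(\delta N(1+O(\epsilon)))$. As long as $v_N,\dots,v_{k-1}$ lie in $\{|z|<\epsilon\}$, equations \eqref{delta} and \eqref{step} give
\[ W(v_k)=\exp\bigl(-2\pi i\tfrac kt(1+O(\epsilon))\bigr).\]
If $k\le2t/3$, this implies that $W(v_k)$ is bounded and that $|1-W(v_k)|\ge k/(Ct)$. By \eqref{W}, $|v_k-u_t^\pm|\le C/k$. In particular $|v_k|<\epsilon$, so by induction these estimates hold for $N\le k\le2t/3$.

We next follow $h_t$ backward. We have $h_\infty(x)\sim1/x$ as $x\to+\infty$. Start from $h_t([N,N+1])$ and apply the same induction to the local inverse of $f_t$. For $N\le x\le2t/3$ we obtain
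\[ W(h_t(x))=\exp\bigl(2\pi i\tfrac xt(1+O(\epsilon))\bigr),\qquad|h_t(x)-u_t^\pm|\le C/x.\]
Taking $x=t-k$, the two ranges together cover $\mathcal K$. So for every $k\in\mathcal K$,
\begin{equation}\label{gate}
|v_k|<\epsilon,\qquad W(v_k)=e^{-2\pi ik/t}+O(\epsilon),\qquad|\eta(v_k)|\le\frac C{\min(k,t-k)^2}.
\end{equation}

Now $\omega_t'(v_k)=\omega_t'(v_{k+1})f_t'(v_k)$, and $\eta(f_t(z))=\eta(z)\bigl(f_t'(z)+O(\eta(z))\bigr)$. Hence the product $\omega_t'(v_k)\eta(v_k)$ changes by a factor $1+O(\eta(v_k))$ at each step. By \eqref{gate}, it equals $C_n(1+O(\epsilon))$ throughout $\mathcal K$, where
\[ C_n=\frac{h_t(t-N-1)-h_t(t-N)}{h_t'(t-N)}.\]
By Lemma \ref{para}, $C_n$ is bounded away from zero as $n\to\infty$. By \eqref{W}, we have $\delta^2\Theta/\eta=W-2+W^{-1}$. Therefore
\[ J=\frac{C_n}{\delta^2}\sum_{k\in\mathcal K}\Bigl(2\cos\frac{2\pi k}t-2+O(\epsilon)\Bigr)=\frac{C_n\,t}{\delta^2}\bigl(-2+O(\epsilon)\bigr).\]
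By \eqref{delta}, $|J|\asymp t^3$, and Lemma \ref{res} applies.
\end{proof}

\section{Limits of spinning, III}

In this section we prove Theorem \ref{div}, using the notation of the appendix. Suppose that the ray does not converge to infinity. Then, for some sequence $t=t_n\to\infty$ and a suitable normalization of $H_t$, we have $f_t\to g$ in $\Rat_d$. We shall find a closed curve of small diameter which separates $b$ from $c$.

\head{The curve.} Let $\xi^+$ be a principal lane over $\Sigma^+$, and let $\xi^-$ be the next principal lane above it, which lies over $\Sigma^-$. Fix $y_1\in(2l,L)$. Let $\OO$ be the open region between the curves $\xi^\pm(\R\pm2il)$, and let $\OO'\subset\OO$ be the closed region between the curves $\xi^\pm(\R\pm iy_1)$. Put $\OO_t=\Lambda_t(\OO)$ and $\OO_t'=\Lambda_t(\OO')$.

We may take $\tilde\kappa=0$ on $\OO$. This region is disjoint from its nontrivial translates under $\tau\Z$. So there is a constant $x_0$, independent of $t$, such that
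\begin{equation}\label{inj}
E_t\text{ is injective on }\OO_t\cap\{\Phi_t>x_0\}.
\end{equation}
Fix an arc $\alpha\subset\OO'$ from $\xi^+(iy_1)$ to $\xi^-(-iy_1)$. For an integer $j\in[t/4,3t/4]$, consider the closed curve
\[ \Gamma=H_t(E(\alpha+j))\ \cup\ h_t(j+i[-y_1,y_1]).\]

\head{Choice of $j$.} By Lemma \ref{shear}, there are $R_n\to\infty$ and $\epsilon_n\to0$, with $\epsilon_nt\to\infty$, such that
\[ |\Phi_t(Z)-\Phi_t(Z')|\le\epsilon_nt\quad\text{whenever }|Z-Z'|\le R_n.\]
Let $B$ be a small disk about $0$. The sets $h_t(B+k)$, for integers $k<t-1$, are disjoint. By the pigeonhole principle, we can choose $j$ so that the total spherical area of those with $|k-j|\le3\epsilon_nt$ tends to zero. Consequently,
\begin{equation}\label{const}
\text{if }|x_n-j|\le2\epsilon_nt,\text{ every limit of }h_t(x_n+\cdot)\text{ is a constant in }\Fix(g).
\end{equation}

\head{Claim 1.} The diameter of $\Gamma$ tends to zero.

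Since $\Gamma$ is connected, it is enough to show that all its points approach the finite set $\Fix(g)$. For the second arc of $\Gamma$, this follows from \eqref{const}. A point of the first arc has the form $E_t(Z_n)$, with $Z_n\in\OO_t'$ and $\Phi_t(Z_n)=j+O(1)$. Consider the maps $e_n(Z)=E_t(Z_n+Z)$, restricted to the set where $|Z|<R_n$ and $Z_n+Z\in\OO_t$.

Fix a repelling cycle of $g$ of period $m\ge3$. By \eqref{inj} and the relation $f_t^m(E_t(Z))=E_t(Z-m)$, the maps $e_n$ omit the nearby cycle of $f_t$. So they are normal on any fixed domain where they are defined. Passing to a subsequence, there are two possibilities.

Suppose that $\dist(Z_n,\partial\OO_t')\to\infty$. A limit of $e_n$ is then defined on $\C$, and by the theorems of Hurwitz and Picard it is constant. The relation $f_t(e_n(Z))=e_n(Z-1)$ shows that the constant is a fixed point of $g$.

Suppose instead that this distance is bounded. Let $Z_n'=\xi_t^\pm(x_n\pm iy_1)$ be a nearest point of $\partial\OO'_t$. Since $\Phi_t(Z_n')=x_n+O(1)$, we have $|x_n-j|\le2\epsilon_nt$ for large $n$. The maps $\xi_t^\pm$ are univalent and commute with translation by $1$. By Koebe's theorem, their derivatives are therefore bounded above and below near the lines $y=\pm y_1$. So a neighborhood of $\OO_t'$ of fixed width lies in $\OO_t$, and $e_n$ is normal on a fixed neighborhood of the segment $[0,\lim(Z_n'-Z_n)]$. Near $Z_n'$ we have $E_t=h_t\circ(\xi_t^\pm)^{-1}$. By \eqref{const} and the identity theorem, every limit of $e_n$ is again a constant in $\Fix(g)$. This proves Claim 1.

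\head{Claim 2.} For large $n$, the curve $\Gamma$ separates the pair $c_t,f_t(c_t)$ from the pair $H_t(b),H_t(f(b))$.

Let $\ell$ be the arc $\{a\}\cup h((-\infty,0])$. Let $\ell'$ be a path from $b$ to $a$ as in the definition of visibility. The compact set $\ell\cup\ell'\cup f(\ell')$ lies in the basin. For large $j$ it therefore avoids $E(\alpha+j)$ and the points $h(j+iy)$ with $2l\le|y|\le y_1$, all of which are close to $u^\pm$. Moreover, $\ell'$ and $f(\ell')$ avoid $\omega^{-1}(\{|y|\le2l\})$.

It follows that $H_t(\ell'\cup f(\ell'))$ is disjoint from $\Gamma$. It also follows that the arc $H_t(\ell)=\{a_t\}\cup h_t((-\infty,t])$ meets $\Gamma$ exactly once, transversally, at $h_t(j)$. Since $j<t-1$, Claim 2 follows.

\medskip
By the two claims, one of the two pairs lies in a disk whose diameter tends to zero. This contradicts Lemma \ref{collapse}, and Theorem \ref{div} is proved. \qed

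\section{Proof of Theorems \ref{main}, \ref{rate} and Corollary \ref{poly}}

Under H2 the points $u^\pm$ are repelling, so case 3 of Theorem \ref{main} follows from Theorem \ref{div}. Assume that we are in case 1 or case 2.

\head{Convergence.} In case 1, every subsequential limit $u_\infty$ is repelling, so $\liminf|\rho_t|>1$. In both cases, then, Proposition \ref{speed} shows that $H_t(z)$ converges for each $z\in Y$.

Let $p_0,\dots,p_{2d}$ be the limits for the $2d+1$ chosen points of $U$. They are distinct. Since $f_t(H_t(z))=H_t(f(z))$, all limit points of $f_t$ take the same values at the $p_i$. Two rational maps of degree $d$ which agree at $2d+1$ points are equal. By Corollary \ref{bdd}, $f_t$ converges to some $g\in\Rat_d$. The path $c_t$ accumulates only on critical points of $g$, so it converges too.

At an integer time $n$, the class $\sigma(n)$ is determined by a point in the Teichm\"uller space of the punctured torus \cite{MS}. This point is obtained by applying the $n$th power of the mapping class which pushes the puncture of $c$ around $\gamma$ \cite[\S7]{PT}. It depends only on the homotopy class of $\gamma$, and hence so does the limit. This proves Theorem \ref{main}.

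\head{Upper bounds.} A tangent vector to $\Rat_d$ at $g$ is a section of a line bundle of degree $2d$. So evaluation at $p_0,\dots,p_{2d}$ is an immersion, and
\[ \dist(f_t,g)\le C\max_i\dist(f_t(p_i),g(p_i))\le C'\max_{z\in Y}\dist\bigl(H_t(z),\lim_sH_s(z)\bigr).\]
In case 2, Proposition \ref{speed} bounds the right side by $O(t^{-2})$. In case 1 it decays exponentially. So $\rho_t$ tends exponentially fast to the multiplier $\rho$ of $u_\infty$, and $|\rho_t|^t\asymp|\rho|^t$. A second use of the proposition gives the bound $O(|\rho|^{-t})$.

\head{Lower bounds.} In case 2, the squared difference of the two fixed points near $u_\infty$ is a holomorphic function on a neighborhood of $g$ in $\Rat_d$, and it vanishes at $g$. By \eqref{delta}, its modulus at $f_t$ is comparable to $t^{-2}$. This gives the lower bound. The other assertions in this case are contained in Lemma \ref{para}.

In case 1, \eqref{geom} shows that $g^r(c_\infty)=u_\infty$ and that $\dist(v_r,u_t^\pm)\asymp|\rho|^{-t}$. Put $\Delta=\dist(f_t,g)$. The simple fixed point $u_t^\pm$ is within $O(\Delta)$ of $u_\infty$. In local coordinates,
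\[ |g(c_t)-g(c_\infty)|\le C|g'(c_t)|=C|g'(c_t)-f_t'(c_t)|=O(\Delta).\]
So $v_1$ is within $O(\Delta)$ of $g(c_\infty)$, and $v_r$ is within $O(\Delta)$ of $u_\infty$. Hence $|\rho|^{-t}=O(\Delta)$. This proves Theorem \ref{rate}.

\head{Polynomials.} If $f$ is a polynomial, then $H_t$ is conformal on the basin of infinity. The escape rates of the critical points are therefore constant along the ray. Monic centered polynomials with bounded critical escape rates form a bounded set \cite{BH}. So case 3 cannot occur, and Corollary \ref{poly} follows. \qed

\section{Appendix: shearing at a repelling endpoint}

Assume that $c$ is visible, and let $u\in\{u^+,u^-\}$ be repelling, with multiplier $\rho$. We do not assume H2.

\head{Flat coordinates.} Let $\mathcal L:(\C,0)\to(\IP,u)$ be a linearizer, so that $\mathcal L(\rho z)=f(\mathcal L(z))$. It is a covering over $\IP-P$. A strip $h(\Sigma^\pm)$ which ends at $u$ lifts to an invariant spiral strip tending to $0$. This lift determines a value of $\log\rho$ with the following property. If
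\[ E(Z)=\mathcal L(e^{-Z\log\rho}),\]
then $h|\Sigma^\pm=E\circ\xi^\pm$ for a map $\xi^\pm$ satisfying $\xi^\pm(w+1)=\xi^\pm(w)+1$. When both strips end at $u$, they determine the same value, because they project to disjoint annuli in $\C^*/\rho^\Z$.

Put $\tau=2\pi i/\log\rho$. Then $\Imag\tau>0$, $E(Z+\tau)=E(Z)$ and $f(E(Z))=E(Z-1)$. Let $F$ be the real linear function with $F(1)=1$ and $F(\tau)=0$. As $F(Z)\to+\infty$, we have $E(Z)\to u$. On a half-plane $\{F>x_0\}$, the map $E$ identifies only points which differ by an element of $\tau\Z$.

The conjugacy $H_t$ lifts to a quasiconformal map $\Lambda_t$ of $\C$ with
\[ E_t\circ\Lambda_t=H_t\circ E,\qquad\Lambda_t(Z+1)=\Lambda_t(Z)+1,\qquad\Lambda_t(Z+\tau)=\Lambda_t(Z)+\tau_t.\]
Here $E_t$ is the corresponding map for $f_t$, and the multiplier of $H_t(u)$ is $e^{2\pi i/\tau_t}$.

\head{Lanes.} The set $\omega^{-1}(\Sigma^\pm)$ avoids $P$, and $\omega$ is unbranched on it. So each component of $(\omega\circ E)^{-1}(\Sigma^\pm)$ is the image of a univalent inverse branch $\xi:\Sigma^\pm\to\C$. We call these components, or the maps $\xi$, {\em lanes}. For each lane, $\Lambda_t\circ\xi=\xi_t\circ s_t$ with $\xi_t$ univalent. Outside the {\em sheared parts} $\{l\le|y|\le2l\}$ of the lanes, the dilatation of $\Lambda_t$ vanishes.

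The translates under $\tau\Z$ of the maps $\xi^\pm$ above are the {\em principal} lanes. Every other lane embeds in the torus $\C/(\Z+\tau\Z)$. Indeed, suppose a lane is preserved by a nonzero vector $m+m'\tau$. Then $m\ne0$, since $E$ is injective on the lane. So its image under $E$ is a periodic component of $\omega^{-1}(\Sigma^\pm)$, and must be $h(\Sigma^\pm)$. Also $F\to+\infty$ along the lane as $x\to+\infty$, so the lane is principal.

A principal lane gives an annulus of modulus $L$ in the torus $\C/(\Z+\tau_t\Z)$, in the homotopy class of $1$. Hence $\Imag\tau_t\ge L$.

Let $\tilde\kappa$ be a continuous function on $\C$ which is locally constant off the sheared parts of the principal lanes, and which equals $\kappa(y)$ plus a constant on each principal lane. Put
\[ \Phi_t=(F+t\tilde\kappa)\circ\Lambda_t^{-1}.\]
In crossing a principal lane upward, $\tilde\kappa$ drops by $1$ over $\Sigma^+$ and rises by $1$ over $\Sigma^-$. Thus
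\begin{equation}\label{per}
\Phi_t(Z+1)=\Phi_t(Z)+1,\qquad\Phi_t(Z+\tau_t)=\Phi_t(Z)+\iota t,
\end{equation}
where $\iota=\mp1$ if $u=u^\pm$ and $u^+\ne u^-$, while $\iota=0$ if $u^+=u^-$.

\begin{lemma}[Only the principal lanes twist]\label{shear}
For each fixed $R>0$,
\[ \sup_{|Z-Z'|\le R}|\Phi_t(Z)-\Phi_t(Z')|=o(t)\qquad(t\to\infty).\]
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. We first add to $F$ a smooth doubly periodic function, to obtain $F^\epsilon$ with two properties:
\begin{enumerate}
\item $\partial_x(F^\epsilon\circ\xi)=1$ on the sheared part of each principal lane;
\item $\sum_\xi\iint|\partial_x(F^\epsilon\circ\xi)|^2<\epsilon$, where the integrals are over the sheared parts and the sum is over the other lanes, modulo the lattice.
\end{enumerate}
For the first property, subtract the periodic function $F\circ\xi-x$, multiplied by a cutoff in $y$. For the second, note that the corresponding sum for $F$ is bounded by the energy of $F$ on the torus. So all but finitely many lanes contribute less than $\epsilon/2$ in total. On each of the remaining lanes we subtract a suitable compactly supported smooth function. This is possible because the $x$-derivatives of such functions are dense in $L^2(\R\times[l,2l])$: a function orthogonal to all of them is independent of $x$, hence zero.

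Put $\Phi_t^\epsilon=(F^\epsilon+t\tilde\kappa)\circ\Lambda_t^{-1}$, so that $|\Phi_t^\epsilon-\Phi_t|\le C_\epsilon$. On the sheared part of a lane, write $G=F^\epsilon\circ\xi$. Up to an additive constant,
\[ \Phi_t^\epsilon(\xi_t(x+iy))=
\begin{cases}G(x-t\kappa(y),y)+t\kappa(y)&\text{on a principal lane},\\
G(x-t\kappa(y),y)&\text{on any other lane}.\end{cases}\]
In the first case the terms in $t$ cancel from the gradient, because $G_x=1$. In the second, the gradient is $(G_x,\,G_y-t\kappa'G_x)$. The map $s_t$ preserves area, and energy is unchanged outside the sheared parts. Hence the energy of $\Phi_t^\epsilon$ on a fundamental domain is at most $C_\epsilon+C\epsilon t^2$. Since $\Imag\tau_t\ge L$, its energy on any disk of radius $2R$ is at most $C_R(C_\epsilon+\epsilon t^2)$.

Each point of the plane can be joined to its translate by $1$ along a path of uniformly bounded diameter on which $\tilde\kappa$ is constant. Concatenate the translates of this path and apply $\Lambda_t$. We see that every point $Z$ lies on an unbounded connected set where $\Phi_t\ge\Phi_t(Z)-C$, and on another where $\Phi_t\le\Phi_t(Z)+C$.

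Now let $|Z-Z'|\le R$ and $\Delta=|\Phi_t(Z)-\Phi_t(Z')|$. Each circle about $Z$ of radius between $R$ and $2R$ meets the sets just described, for both $Z$ and $Z'$. So $\Phi_t^\epsilon$ has oscillation at least $\Delta-2C-2C_\epsilon$ on each such circle. By \eqref{LA},
\[ \Delta\le C_{\epsilon,R}+C_R'\sqrt\epsilon\,t.\]
Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{cor}\label{tau}
Suppose that $u^+\ne u^-$ and that both are repelling. Write $\tau_t^\pm$ for the value of $\tau_t$ at $u^\pm$. Then $|\tau_t^\pm|\to\infty$. Along any sequence $t\to\infty$ on which $\Imag\tau_t^\pm$ is bounded, we have $\tau_t^\pm=\mp t+o(t)$.
\end{cor}
\begin{proof}
If $\Imag\tau_t^\pm$ is bounded, then $\tau_t^\pm$ lies within a bounded distance of an integer $m$. By \eqref{per} and Lemma \ref{shear},
\[ \mp t-m=\Phi_t(\tau_t^\pm)-\Phi_t(m)=o(t).\]
This gives the second assertion. It also rules out a bounded subsequence, which gives the first.
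\end{proof}

\end{document}
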